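# Guaranteed phase classification in the long-range Harper model using small neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine how large a neural network must be in order to label eigenstates as localized, multifractal or delocalized. We prove that for the long-range Aubry-André Harper (LRH) model, a single hidden layer whose number of neurons does not grow with the system size $N$ is enough. The network needs no training. It returns the fractal dimension $D_2$ to any prescribed accuracy, simultaneously for all strengths, phases and frequencies of the potential and for all eigenstates outside an explicit degenerate set. When the on-site potential is arbitrary, the situation changes, and a number of neurons of order $N^{0.8}\ln N$ is necessary and sufficient for the usual three labels. Further, for arbitrary states and every fractal dimension $D_q$, we find the exact power of $N$ required to separate $D_q<a$ from $D_q>b$. This power has four regimes in $q$. It is attained with one hidden layer and cannot be lowered by additional depth.

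## I. INTRODUCTION

Neural networks have become a common tool for recognizing phases of matter [1], including those of disordered electrons [2]. Their reliability is usually judged on a finite validation set. Rigorous guarantees exist for some tasks, such as classifying many-body ground states from randomized measurements [3], but the classification of eigenstates by their localization properties has remained largely empirical.

Quasiperiodic chains are a natural testing ground. The Aubry-André Harper (AAH) model has a localization transition in one dimension [4]. With hopping that decays as $1/r^\sigma$, numerical studies find delocalized states alongside multifractal states for $\sigma<1$, and alongside localized states for $\sigma>1$ [5].

Ahmed, Nelson, Raina and Sharma [6] trained a multi-layer perceptron to reproduce the $D_2$ labels of these states. Using $9\times10^5$ eigenstates at $N=510$, they reached an accuracy of about 95%. They also built a binary classifier with about $2N/3$ hidden neurons and observed that their networks transfer between models. Convolutional [7], unsupervised [8] and Kolmogorov-Arnold [9] classifiers have since been applied to related problems. To our knowledge, no work in this line bounds the error over an entire phase diagram or determines the required network size.

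In the present work, we answer both questions analytically. We first show that, for a fixed error $\delta$ in $D_2$, $O(1/\delta)$ neurons suffice for the LRH model as $N\to\infty$ (Theorem 1 and Corollary 1). We next consider classifiers that must transfer to every model. We obtain their minimal size up to constants for $D_2$ near a threshold (Theorem 2), and up to logarithms for every $D_q$ (Theorem 3).

Our tools come from dimension reduction. The Gaussian estimator used below was analysed in Refs. [10, 11], and the trade of large distortion for very low dimension goes back to Ref. [12]. Random projections of semialgebraic sets are studied in Ref. [13], and random ReLU classifiers in Ref. [14]. The closest result to Theorem 2 is the tight bound of Nelson, Nguyen and Woodruff [15] for estimating the Euclidean norm of signed vectors, which Theorem 2 adapts to densities and shallow networks. The main new results are the size-independent guarantee for eigenstates and the exponents of Theorem 3.

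Section II introduces the model and the notation. Section III constructs the networks, Section IV presents the results, and Section V concludes. The Appendices complete the proof of Theorem 3 and treat amplitudes as inputs.

## II. MODEL AND METHODS

### A. Hamiltonian

The LRH Hamiltonian on a ring of $N$ sites has matrix elements

$$H_{ij}=-r_{ij}^{-\sigma}\quad(i\ne j),\qquad H_{jj}=\lambda\cos(2\pi\alpha j+\theta),\tag{1}$$

where $r_{ij}=(N/\pi)\sin(\pi|i-j|/N)$. By $\sigma=\infty$ we mean the AAH ring with unit nearest-neighbour hopping.

A normalized state $\psi$ has the density $p_j=|\psi_j|^2$. We write $\mathcal S$ for the set of all probability vectors on $N$ sites, $u$ for the uniform one, and $e_j$ for the one concentrated at site $j$. The participation number and the fractal dimension are

$$R_q(p)=\Big(\sum_jp_j^q\Big)^{1/(1-q)},\qquad D_q(p)=\frac{\ln R_q(p)}{\ln N},\tag{2}$$

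with $\ln R_1=-\sum_jp_j\ln p_j$ and $R_\infty=1/\max_jp_j$. For $q>1$ we have $\|p\|_q=R_q^{-1/q'}$, where $1/q'=1-1/q$.

As in Ref. [6], taken with unit box length, a state is localized if $D_2<0.2$, delocalized if $D_2>0.8$, and multifractal otherwise.

### B. Artificial neural network

A network with one hidden layer of $m$ rectified linear (ReLU) neurons computes

$$F(p)=c_0+\sum_{i=1}^mc_i\,[\mathbf w_i\cdot p+\beta_i]_+,\qquad [x]_+=\max(x,0).\tag{3}$$

A general network has *input width* $w$ if $w$ neurons are connected to the input. Its output then depends on $p$ only through $Wp$, for some $w\times N$ matrix $W$. Our lower bounds use only this property, so they hold for any depth, activation function and training procedure.

For $0<a<b<1$, put $s=N^a$ and $t=N^b$. A network *separates* $(a,b)$ if its output is positive for all $p\in\mathcal S$ with $R_q(p)<s$ and negative for all $p\in\mathcal S$ with $R_q(p)>t$. Let $w_q$ be the least input width of such a network, and $m_q$ the least number of neurons in such a network of the form (3). Clearly $w_q\le m_q$.

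Each lower bound will exhibit a pair of densities with

$$Wp=Wp',\qquad R_q(p)<s,\qquad R_q(p')>t.\tag{4}$$

Such pairs occur physically. Mixing in a small multiple of $u$ makes both densities strictly positive and preserves Eq. (4). For positive $p$ and finite $\sigma$, the Perron-Frobenius theorem shows that $\sqrt p$ is the ground state of Eq. (1) with the cosine replaced by $V_i=\sum_{j\ne i}r_{ij}^{-\sigma}\sqrt{p_j/p_i}$. The lower bounds therefore hold already for ground states of the long-range chain with an arbitrary potential.

## III. NEURAL NETWORK APPROACH

### A. Multi-class classification

We draw independent standard Gaussian vectors $g_1,\dots,g_m\in\mathbb R^N$ and set

$$G(p)=\sqrt{\frac\pi2}\,\frac1m\sum_{i=1}^m|g_i\cdot p|,\qquad \widehat D(p)=-\frac{2\ln G(p)}{\ln N}.\tag{5}$$

Since $|x|=2[x]_+-x$, and a linear function on $\mathcal S$ costs one neuron with a large bias, $G$ has the form (3) with $m+1$ neurons.

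The three outputs are $G-N^{-0.1}$, $0$ and $N^{-0.4}-G$, for the localized, multifractal and delocalized classes. The largest output is the class of $\widehat D$. Hence, if $|\widehat D-D_2|\le\delta$, the label is correct whenever $D_2$ is more than $\delta$ away from $0.2$ and $0.8$.

**Lemma 1.** For fixed $p\ne0$ and $\eta>0$, the ratio $X=G(p)/\|p\|_2$ satisfies

$$\Pr(|\ln X|>\eta)\le2\exp[-m\min(\eta,\eta^2)/9].$$

*Proof.* We have $X=\sqrt{\pi/2}\,m^{-1}\sum_i|\gamma_i|$ with independent standard Gaussians $\gamma_i$. It has mean 1 and Lipschitz constant $\sqrt{\pi/2m}$, so Gaussian concentration gives

$$\Pr\big(\pm(X-1)>\varepsilon\big)\le e^{-m\varepsilon^2/\pi}.\tag{6}$$

This handles the upper tail, because $e^\eta-1\ge\eta$. It also handles the lower tail for $\eta\le1.1$, where $1-e^{-\eta}\ge0.6\eta$.

For $\eta>1.1$, we bound the Gaussian density by $(2\pi)^{-m/2}$ and use the volume $(2\rho)^m/m!$ of an $\ell_1$ ball of radius $\rho$. This gives $\Pr(X<e^{-\eta})\le(2e^{1-\eta}/\pi)^m\le e^{-m\eta/2}$. ∎

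### B. Binary classification

For general $q$, our building block measures the weight above a level $x$,

$$M_x(p)=\sum_j[p_j-x]_+.$$

We approximate it by counting weight in random boxes, as in the count-min sketch [16]. Put $\Lambda=5\ln N$.

**Lemma 2.** For $N\ge3$ and $x,\nu\in(0,1]$, there is a network $T_x$ of the form (3), with at most $15\ln N/(x\nu)$ neurons, such that

$$M_x(p)\le T_x(p)\le M_{x/\Lambda}(p)+\nu\qquad\text{for all }p\in\mathcal S.$$

*Proof.* Let $B=\lceil4/x\rceil$ and $d=\lceil2\ln N/\nu\rceil$, so that $dB\le15\ln N/(x\nu)$. If $dB\ge N$, take $T_x=M_x$. Otherwise, assign every site independently and uniformly to one of $B$ boxes, and repeat this $d$ times. Let $P_\rho$ be the weight of $p$ in box $\rho$, and sum over all $dB$ boxes:

$$T_x=\frac1d\sum_\rho[P_\rho-x]_+.$$

The function $y\mapsto[y-x]_+$ is superadditive on $y\ge0$, which gives $T_x\ge M_x$.

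For a set $S$ of sites and a set $U$ of boxes, let $e(S,U)$ count the pairs $(j,\rho)\in S\times U$ with $j$ in $\rho$. This is a sum of independent Bernoulli variables with total mean $|S||U|/B$, so its exponential has expectation at most $\exp(2|S||U|/B)$. Thus

$$e(S,U)\le2|S||U|/B+2(|S|+|U|)\ln N\tag{7}$$

fails with probability at most $N^{-2(|S|+|U|)}$. The sum over nonempty $S$ and $U$ is at most $(N-1)^{-2}<1$. We fix boxes for which Eq. (7) always holds.

Let $n=\lceil4\ln N/x\rceil\le\Lambda/x$ and $v_j=\min(p_j,1/n)$. The vector $v$ is a convex combination of vectors $\mathbf 1_S/n$ with $|S|\le n$. By Eq. (7), its total weight in the boxes of $U$ is at most $x|U|+2\ln N$. The remainder $p-v$ contributes at most $d\,M_{1/n}(p)$. Choosing $U=\{\rho:P_\rho>x\}$, we obtain

$$T_x\le M_{1/n}+2\ln N/d\le M_{x/\Lambda}+\nu.\qquad∎$$

## IV. RESULTS

### A. Multi-class classification

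We begin with a general statement for Hamiltonians with few parameters.

**Theorem 1.** Let $N\ge16$ and $1/N\le\delta\le1$. Let $H(x)$ be a real symmetric $N\times N$ matrix whose entries are polynomials of degree at most $N^3$ in $x\in\mathbb R^k$. Let $\mathcal P$ be the set of densities of all real eigenvectors, for all $x$, whose eigenvalue has multiplicity at most $\mu$. Put $n=k+\mu+1$, and suppose that

$$m\ge500\,n\Big(\frac1\delta+\frac4{\delta^2\ln N}\Big).\tag{8}$$

Then, with probability at least $1-2N^{-n}$, the bound $|\widehat D(p)-D_2(p)|\le\delta$ holds simultaneously for every $p\in\mathcal S$ within sup-norm distance $N^{-4}$ of $\mathcal P$.

*Proof.* We first show that $\mathcal P$ is well approximated by polynomially many densities. Let $\psi$ be an eigenvector whose eigenvalue $E$ has multiplicity $\mu'\le\mu$. A symmetric matrix has a nonsingular principal submatrix of order equal to its rank. Hence there is a set $I$ of $\mu'$ sites for which $A=(H-E)_{I^cI^c}$ is invertible. With $y=\psi_I$, the eigenvalue equation shows that $\psi$ is proportional to the nonzero vector

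$$\Psi_I=(\det A)\,y,\qquad\Psi_{I^c}=-\operatorname{adj}(A)\,H_{I^cI}\,y.$$

Its entries are polynomials of degree at most $N^4$ in the at most $n$ variables $(x,E,y)$. The signs of the $N^5$ polynomials

$$N^4\Psi_j^2-l\sum_i\Psi_i^2,\qquad1\le j\le N,\quad1\le l\le N^4,$$

determine every $\lfloor N^4p_j\rfloor$.

By the sign-pattern theorem [17], $M$ polynomials of degree at most $d$ in $n\ge2$ variables realize at most $(50dM)^n$ sign patterns. Here this number is $(100N^9)^n\le N^{11n}$, and there are at most $N^\mu$ choices of $I$. We select one density of $\mathcal P$ for each occurring combination of $I$ and sign pattern, and add $e_1,\dots,e_N$. The resulting set $\mathcal P_0$ has at most $N^{12n}$ elements, and every density in $\mathcal P$ lies within $N^{-4}$ of one of them.

We next apply Lemma 1 with $\eta=\delta\ln N/4$. Equation (8) gives $m\min(\eta,\eta^2)\ge117\,n\ln N$. By a union bound, with probability at least $1-2N^{-n}$,

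$$\big|\ln\big(G(p_0)/\|p_0\|_2\big)\big|\le\eta\qquad\text{for all }p_0\in\mathcal P_0.$$

On this event $G(e_j)\le N^{1/4}$ and $G(p_0)\ge N^{-3/4}$.

Finally, let $p$ be as in the statement, and choose $p_0\in\mathcal P_0$ with $\|p-p_0\|_\infty\le2N^{-4}$. Since $G$ is a seminorm,

$$|G(p)-G(p_0)|\le2N^{-4}\sum_jG(e_j)\le2N^{-2}G(p_0).$$

Also $\big|\|p\|_2-\|p_0\|_2\big|\le2N^{-3}\|p_0\|_2$. The logarithm of the ratio therefore changes by at most $8N^{-2}\le\eta$. We conclude that $|\widehat D-D_2|\le4\eta/\ln N=\delta$. ∎

**Corollary 1.** Let $N\ge16$, $1/N\le\delta\le1$ and $m\ge3500\,[\delta^{-1}+4/(\delta^2\ln N)]$. With probability at least $1-N^{-5}$, the network (5) returns $D_2$ to within $\delta$ for all $\lambda,\theta,\alpha$ and all of the following LRH eigenstates at once:

1. for each $\sigma$ in a preassigned list of at most $N$ values, possibly including $\infty$, every real eigenstate whose level is at most doubly degenerate;
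2. for every $\sigma\in[0,N]$, every eigenstate whose level is simple and at least $e^{-N^2}$ away from the other levels.

*Proof.* The potential equals $\operatorname{Re}[\lambda e^{i\theta}(e^{2\pi i\alpha})^j]$. It is a polynomial of degree at most $N+1$ in the real and imaginary parts of $\lambda e^{i\theta}$ and $e^{2\pi i\alpha}$. Each value of $\sigma$ in case 1 is thus covered by Theorem 1 with $k=4$ and $\mu=2$.

For case 2, replace $e^{-\sigma\ln r_{ij}}$ by its Taylor polynomial of degree $8N^2$ in $\sigma$. Since $|\sigma\ln r_{ij}|\le N^2$, each entry changes by at most $e^{N^2}(e/8)^{8N^2}\le e^{-7N^2}$. The operator norm of the change is at most $e^{-6N^2}$, so the level remains simple. By the Davis-Kahan theorem [18], the eigenvector moves by at most $2^{3/2}$ times the perturbation divided by the gap. Its density therefore moves by less than $N^{-4}$, and Theorem 1 applies with $k=5$ and $\mu=1$.

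In both cases $n=7$, and the total failure probability is at most $2(N+1)N^{-7}\le N^{-5}$. ∎

Thus one untrained layer, whose width does not grow with $N$, reproduces the whole $D_2$ diagram for every disorder realization. For the AAH ring no real eigenstate is excluded, because two consecutive amplitudes determine an eigenvector. For the LRH model a restriction on degeneracy is natural, since at $\sigma=\lambda=0$ every vector with zero sum is an eigenstate.

Theorem 1 also covers the interacting chain, with the interaction strength as one more parameter and $N$ the dimension of the many-body space.

The constants in Eq. (8) are not optimized and are too large to be useful at $N=510$. For that size we give two direct estimates.

First, take $m=339$, so that the hidden layer has the $2N/3=340$ neurons of the binary classifier of Ref. [6]. An error of $0.1$ in $D_2$ corresponds to $|\ln X|=0.3117$. By Eq. (6), for any given state, a larger error has probability below $5\times10^{-4}$.

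Second, let $\phi$ be the piecewise linear interpolant of $x^2$ at $0,2^{-10},2^{-9},\dots,1$. Then $x^2\le\phi(x)\le\frac98x^2+2^{-22}$. The sum $\sum_j\phi(p_j)$ needs 5100 neurons, since its linear term is constant on $\mathcal S$. Its ratio to $\sum_jp_j^2\ge1/510$ lies in $[1,1.188]$. After centring, it gives $D_2$ to within $0.014$ for *every* state on 510 sites.

### B. Binary classification

We now ask for a network that works for every model. We start with $D_2$ and a narrow margin.

**Theorem 2.** Fix $a\in(0,1)$, and let $t=(1+\varepsilon)s$ with $0<\varepsilon\le1/2$. There are constants $c,C>0$, depending only on $a$, such that for large $N$

$$c\,N^a\ln N\le w_2\le m_2\le C\varepsilon^{-2}N^a\ln N.$$

*Proof.* Lemma 2.1 of Ref. [11] bounds the expected supremum of $|G(p)-\|p\|_2|$ over a bounded set by $4\sqrt{\pi/2m}$ times its Gaussian width. The Gaussian width of $\mathcal S$ is at most $\sqrt{2\ln2N}$. Hence some realization satisfies

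$$\sup_{p\in\mathcal S}\big|G(p)-\|p\|_2\big|\le4\sqrt{\pi\ln(2N)/m}.$$

Since $s^{-1/2}-t^{-1/2}\ge\varepsilon/(3\sqrt s)$, the upper bound follows.

For the lower bound we use the Garnaev-Gluskin theorem [19]. It states that, for an absolute constant $c_0>0$, every subspace of $\mathbb R^N$ of codimension at most $j<N$ contains $z\ne0$ with

$$\|z\|_2\ge c_0\min\{1,\sqrt{\ln(eN/j)/j}\}\,\|z\|_1.$$

Suppose that $w+1\le cs\ln N$ with $c$ small. Then there is $z\ne0$ with $Wz=0$, $\sum_jz_j=0$ and $\|z\|_1\le\sqrt s\,\|z\|_2$. Write $z=z_+-z_-$, and choose its sign and scale so that $\|z_-\|_2\le\|z_+\|_2=0.55/\sqrt s$. Then $\|z\|_1<1$, and

$$p=2z_++(1-\|z\|_1)u,\qquad p'=z_++z_-+(1-\|z\|_1)u$$

are densities with $p-p'=z$. For large $N$ they satisfy $\|p\|_2\ge1.1/\sqrt s$ and $\|p'\|_2\le0.78/\sqrt s+N^{-1/2}<t^{-1/2}$. This is Eq. (4). ∎

The network built for $a=0.8$ also resolves the threshold $0.2$. For fixed $\varepsilon$, a model-independent three-class classifier therefore needs exactly of order $N^{0.8}\ln N$ neurons, in contrast with the bounded number in Corollary 1.

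We next turn to general $q$. Reference [6] observed that $D_6$ can replace $D_2$ as a label. The following theorem gives the cost of each choice.

**Theorem 3.** Fix $0<a<b<1$ and $0<q\le\infty$. There is a constant $C=C(q,a,b)$ such that for large $N$

$$N^\kappa/C\le w_q\le m_q\le N^\kappa(\ln N)^C,$$

where $\kappa$ is given by the following table.

| Order $q$ | Exponent $\kappa$ |
|---|---|
| $0<q<1$ | $1-(b-a)$ |
| $q=1$ | $a/b$ |
| $1<q\le2$ | $a$ |
| $2<q\le\infty$ | $\min\{2a(1-1/q),\ 1-(b-a)\}$ |

*Proof of the lower bounds for $q\le2$.* The point $Wu$ lies in the convex hull of the columns of $W$. By Carathéodory's theorem, there is a density $v$ supported on at most $w+1$ sites with $Wv=Wu$. For $0<\eta\le1$, the densities

$$p=(1-\eta)e_1+\eta v,\qquad p'=(1-\eta)e_1+\eta u$$

are indistinguishable to the network. If $R_q(p')>t$, a separating network must therefore have $R_q(p)\ge s$.

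For $q>1$, take $\eta=1$. Then $R_q(p')=N$ and $R_q(p)\le w+1$, so $w+1\ge s$.

For $q=1$, take $\eta=b+1/\ln N$. Concavity of the entropy gives $\ln R_1(p')\ge\eta\ln N>\ln t$, while $\ln R_1(p)\le\eta\ln(w+1)+\ln2$. Hence $\ln(w+1)\ge(a/b)\ln N-O(1)$.

For $q<1$, take $\eta^q=2(t/N)^{1-q}$. Then $\sum_j(p'_j)^q\ge2t^{1-q}$, while $\sum_jp_j^q\le1+\eta^q(w+1)^{1-q}$. The latter must be at least $s^{1-q}$, which gives $w+1\ge4^{-1/(1-q)}Ns/t$ for large $N$. ∎

The lower bound for $q>2$ is proved in Appendix A, and the upper bounds in Appendix B.

The orders $1<q\le2$ are thus the cheapest. For $(a,b)=(0.19,0.21)$, the exponent is $0.19$ for $D_2$, about $0.32$ for $D_6$, and about $0.90$ for $D_1$. For $(a,b)=(0.79,0.81)$, it is $0.79$ for $D_2$ and $0.98$ for $D_6$.

## V. CONCLUSION

In this work, we have shown that the $D_2$ phase diagram of the LRH model can be reproduced, with a uniform error bound, by an untrained hidden layer whose width is independent of the system size. The underlying reason is that the eigenstates of a Hamiltonian with few parameters are well approximated by polynomially many densities. When the potential is arbitrary, the required width grows as a power of $N$, and we have determined this power for every fractal dimension.

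Our statements concern the finite-size labels that classifiers of this kind are trained to reproduce. They do not decide the spectral type of the infinite chain, and the networks are not faster than evaluating Eq. (2) directly. It remains open whether the dependence on $\delta$ in Theorem 1 is optimal, and whether gradient descent finds networks of the sizes given in Theorem 3.

## APPENDIX A: HIGHER ORDER FRACTAL DIMENSION

Here we prove the lower bound of Theorem 3 for $2<q\le\infty$. We apply Gluskin's projection argument (see Ref. [15]) on random subsets of sites and average the outcome.

Put $h=s^{-1/q'}$ and $M=2(w+1)$. We may assume $M\le N$. For a uniformly random set $S$ of $M$ sites, let $Q^S$ be the orthogonal projector onto the vectors $z$ supported in $S$ with $Wz=0$ and $\sum_iz_i=0$. Its trace is at least $M/2$. Hence some site $j$ satisfies $\mathbb E[Q^S_{jj}\mid j\in S]\ge1/2$.

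Condition on $j\in S$, and set $Y=Q^Se_j$ and $z=\mathbb EY$. Then $Wz=0$, $\sum_iz_i=0$ and $z_j\ge1/2$. Since $\|Y\|_2\le1$ and $Y$ is supported on $M$ sites, we also have $\|z\|_1\le\sqrt M$.

A site $i\ne j$ belongs to $S$ with probability at most $M/N$. Hölder's inequality gives

$$|z_i|\le(M/N)^{1/q'}\,(\mathbb E|Y_i|^q)^{1/q}.$$

Because $\|Y\|_q\le\|Y\|_2\le1$ and $z_j>0$, it follows that $\|z_-\|_q\le(M/N)^{1/q'}$. For $q=\infty$, this is the direct bound $|z_i|\le M/N$.

Now suppose that

$$M\le\min\Big\{\tfrac49h^{-2},\ 6^{-q'}Ns/t\Big\}.$$

Then $c=1-\frac32h\|z\|_1\ge0$, so $p=3hz_++cu$ and $p'=3hz_-+cu$ are densities with $Wp=Wp'$. For large $N$,

$$\|p\|_q\ge\tfrac32h>s^{-1/q'},\qquad\|p'\|_q\le\tfrac12t^{-1/q'}+N^{-1/q'}<t^{-1/q'}.$$

This is Eq. (4), so the supposition fails for a separating network. Since $h^{-2}=N^{2a(1-1/q)}$, the lower bound follows. ∎

## APPENDIX B: NETWORKS OF OPTIMAL WIDTH

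Three constructions give the upper bounds of Theorem 3. In each case we find a function $F$ of the form (3) whose values on the two classes lie on opposite sides of a constant.

**1. Exponent $1-(b-a)$, for $q\ne1$.** Partition the sites into $O(Ns/t)$ boxes of size at most $B=\lfloor t/(Ks)\rfloor$, where $K=K(q)$ is a large constant. The box weights $\bar p$ satisfy $R_q(p)/B\le R_q(\bar p)\le R_q(p)$. It therefore suffices to separate $R_q(\bar p)<s$ from $R_q(\bar p)>Ks$.

For finite $q$, let $\phi$ interpolate $x^q$ linearly at $0,2^{-L},\dots,1/2,1$. Choose $L=O(\ln N)$ so that $N2^{-Lq}\le2^{-q-1}N^{-q}$. Above $2^{-L}$, the functions $\phi$ and $x^q$ agree within a factor $2^q$, and below it both are at most $2^{-Lq}$. As $\sum_i\bar p_i^q\ge N^{-q}$, the sum $F=\sum_i\phi(\bar p_i)$ is within a factor $2^{q+1}$ of $\sum_i\bar p_i^q$. This separates the classes once $K^{|1-q|}>4^{q+1}$, using $O((Ns/t)\ln N)$ neurons.

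For $q=\infty$, take $K=2$ and $F=\sum_i[\bar p_i-1/(2s)]_+$. It exceeds $1/(2s)$ on the first class and vanishes on the second.

**2. Exponent $\max\{a,\,2a(1-1/q)\}$, for $q>1$.** Let $q$ be finite, and put $h=s^{-1/q'}$ and $x_l=2^{-l}h$. Let $L$ be the least positive integer with $(2x_L)^{q-1}\le h^q/2$. Then $L=O(\ln N)$ and $1/x_L=O(s)$. Using Lemma 2, define

$$F=\sum_{l=0}^Lx_l^{q-1}T_{x_l},\qquad\nu_l=\min\Big\{1,\ \frac{4^{-q-1}h^qx_l^{1-q}}{L+1}\Big\},$$

where $\nu_l$ is the tolerance of $T_{x_l}$.

Suppose that $R_q(p)<s$, that is, $\sum_jp_j^q>h^q$. If some $p_j\ge2h$, the term $l=0$ gives $F\ge h^q$. Otherwise, the entries below $2x_L$ contribute at most $h^q/2$ to $\sum_jp_j^q$. Each remaining entry lies in some $[2x_l,4x_l)$ with $1\le l\le L$, where

$$p_j^q\le2(4x_l)^{q-1}[p_j-x_l]_+.$$

In both cases $F\ge4^{-q}h^q$.

Suppose instead that $R_q(p)>t$. Since $[p_j-y]_+\le p_j^qy^{1-q}$, Lemma 2 gives, for large $N$,

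$$F\le(L+1)\Lambda^{q-1}t^{1-q}+4^{-q-1}h^q<\tfrac12\,4^{-q}h^q.$$

Level $l$ uses $O(s\ln N+x_l^{q-2}h^{-q}\ln^2N)$ neurons. The factor $x_l^{q-2}h^{-q}$ is $O(s)$ for $q\le2$, and at most $h^{-2}$ for $q\ge2$. The total is $O(\max\{s,h^{-2}\}\ln^3N)$.

For $q=\infty$, take $F=T_{1/(2s)}$ with $\nu=1/(8s)$. For large $N$, it exceeds $1/(2s)$ on the first class and is at most $1/(8s)$ on the second. It uses $O(s^2\ln N)$ neurons.

**3. Exponent $a/b$, for $q=1$.** Write $\mathcal E=\ln R_1(p)$ and

$$K(y)=1-M_{e^{-y}}(p)=\sum_j\min(p_j,e^{-y}).$$

This function is nonincreasing, is at most 1, and has $\int_0^\infty K\,dy=1+\mathcal E$. Hence $\sum_{l\ge0}K(l)$ lies between $1+\mathcal E$ and $2+\mathcal E$. Since $K(l)\le Ne^{-l}$, the terms with $l\ge L_N=\lceil\ln N\rceil$ sum to less than 2. By monotonicity, for $L\le L_N$,

$$\frac L{L_N}(\mathcal E-1)\le\sum_{l=0}^{L-1}K(l)\le\mathcal E+2.$$

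Set $F=\sum_{l=0}^{L-1}(1-T_{e^{-l}})$ with tolerance $\nu=1/L$, and put $l_0=\lceil\ln\Lambda\rceil$. Lemma 2 gives $K(l+l_0)-1/L\le1-T_{e^{-l}}\le K(l)$, and therefore

$$\frac L{L_N}(\mathcal E-1)-l_0-1\le F\le\mathcal E+2.$$

Choose $L=\lceil(a\ln N+l_0+5)/b\rceil$, which is at most $L_N$ for large $N$. If $\mathcal E<a\ln N$, then $F<a\ln N+2$. If $\mathcal E>b\ln N$, then $F>bL-l_0-3\ge a\ln N+2$. The number of neurons is at most $15Le^L\ln N=N^{a/b}(\ln N)^{O(1)}$.

Taking the smallest applicable network in each range of $q$ proves Theorem 3. ∎

## APPENDIX C: AMPLITUDES AS INPUTS

The multi-class network of Ref. [6] reads amplitudes rather than densities. For $q>1$, any network that separates $(a,b)$ on all real unit vectors $\psi$ has input width

$$w\ge N-\max\{N^b,\ N^{1-a/q'}\}=N-o(N).$$

To see this, let $k=N-w>0$. The kernel of $W$ has dimension at least $k$, so its projector has a diagonal entry at least $k/N$. The kernel therefore contains a unit vector whose density has $\|p\|_q\ge k/N$.

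On the other hand, a vertex of the intersection of the kernel with $[-1,1]^N$ has at least $k$ entries equal to $\pm1$. After normalization, its density has $R_q\ge R_\infty\ge k$.

Both vectors are mapped to zero. If $k>\max\{t,Ns^{-1/q'}\}$, they belong to opposite classes, which proves the bound. A model-independent classifier can thus have a sublinear first layer when it reads densities, but not when it reads amplitudes.
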